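\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ttop}{t_{\mathrm{top}}}
\newcommand{\Pfa}{P_{\mathrm{fa}}}

\begin{document}
\title{The Message--Key Tradeoff of Covert MIMO Communications\\ under Variational Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tradeoff between message size and secret-key size is determined for covert communication over Multiple-Input Multiple-Output (MIMO) Additive White Gaussian Noise (AWGN) channels under a variational distance constraint. The covert capacity is obtained for every key throughput and every average probability of error, with or without private randomness at the transmitter. In particular, the key throughput achieved by Wang and Bloch is shown to be optimal, and a water-filling allocation is shown to be optimal for shorter keys. For deterministic encoders and maximal probability of error, the exact second-order asymptotics are derived for every positive key throughput. A short key can create a term of order $n^{1/4}\sqrt{\log n}$ at blocklength $n$. For long keys, the optimal number of nats is determined up to a bounded term.
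\end{abstract}

\section{Introduction}

A transmitter that must hide its activity from a warden can send only $O(\sqrt n)$ nats in $n$ uses of a noisy channel~\cite{Bash}. The best constant in this square-root law, the \emph{covert capacity}, is known for discrete memoryless and AWGN channels under relative entropy~\cite{WWZ,Bloch} and under variational distance~\cite{TB,ZBBJ}. Attaining it usually consumes a secret key whose length is also of order $\sqrt n$. Under relative entropy, the smallest key at capacity was found in~\cite{Bloch}, and message--key tradeoffs were later obtained for discrete channels~\cite{TanLee,BSW1,BSW2}. Bounds for a non-vanishing average probability of error over AWGN channels, also under relative entropy, appear in~\cite{BLB}. Second-order asymptotics were studied for binary-input discrete channels in~\cite{TB}, and the variational distance case was recently completed in~\cite{ZZL}. Gaussian and MIMO channels have been treated under relative entropy~\cite{Yu,LWZ,LWZXZ}. These second-order results place no limit on the key.

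The closest work is that of Wang and Bloch~\cite{WB}. They found the covert capacity of MIMO-AWGN channels under variational distance for vanishing probability of error. They also gave a sufficient key throughput, and left its optimality open. The difficulty of a key converse under this metric is noted again in~\cite{WAB}. A code at constant variational distance from the innocent distribution may have unbounded relative entropy, so the usual mutual information arguments do not apply directly.

This paper makes two contributions.
\begin{enumerate}
\item We determine all achievable pairs of message and key throughputs, for every probability of error and every covertness level (Theorem~\ref{thm:region}). The converse allows private randomness at the encoder. The pair achieved in~\cite{WB} is the corner point of this region, which settles the question left open there.
\item We determine the exact second-order asymptotics of the message size under a key constraint, and the third-order term when the key is long (Theorem~\ref{thm:second}).
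\end{enumerate}
The weighted power detector that we use comes from~\cite{WB}, and padding a code with all-zero codewords comes from~\cite[App.~A]{TB} and~\cite{BLB}. The main new step turns Bob's decoder into a detector for the warden, even though neither channel need be degraded with respect to the other. It is an image-size bound in the sense of~\cite{KM}. Its proof combines channel enhancement~\cite{WSS} with hypercontractivity, whose use in converses goes back to~\cite{AG,LHV}.

\section{Channel Model}

\subsection{Notation}
Logarithms are natural. The standard normal density and distribution function are $\phi$ and $\Phi$, and $Q=1-\Phi$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm of vectors or matrices, $\one$ for the all-one vector, and $(\cdot)^+$ for the componentwise positive part. The variational distance is $\V(P,P')=\sup_{\mathcal A}|P(\mathcal A)-P'(\mathcal A)|$, and $\mathcal L(\cdot)$ is the law of a random variable. The letter $c$ denotes a positive constant that may change from line to line. Constants, including those in $O(\cdot)$, never depend on $n$ or on the codeword.

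\subsection{System Model}
Alice has $m$ antennas. In each channel use, the receiver Bob and the warden Willie observe
\[
\mathbf y=\mathbf H_b\mathbf x+\mathbf n_b,\qquad \mathbf z=\mathbf H_w\mathbf x+\mathbf n_w,
\]
where the noises are white Gaussian with variances $\sigma_b^2$ and $\sigma_w^2$. The real matrices $\mathbf H_b\ne0$ and $\mathbf H_w$ are known to all, and $\mathbf H_w$ has a trivial null space. Silence corresponds to the input $0$.

Let $\mathbf A_b=\mathbf H_b^\intercal\mathbf H_b/\sigma_b^2$ and $\mathbf A_w=\mathbf H_w^\intercal\mathbf H_w/\sigma_w^2$. Write $\mathbf A_w^{-1/2}\mathbf A_b\mathbf A_w^{-1/2}=\mathbf O\,\mathrm{diag}(g)\,\mathbf O^\intercal$, with $\mathbf O$ orthogonal and $g_1\ge\dots\ge g_m\ge0$. After the change of input $\mathbf x\mapsto\mathbf O^\intercal\mathbf A_w^{1/2}\mathbf x$, each channel matrix has orthogonal columns. Projecting on these columns discards only independent noise. A block of $n$ channel uses is therefore equivalent to
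\begin{equation}\label{eq:model}
Y_j=\sqrt{g_j}\,x_j+N_j,\qquad Z_j=x_j+N_j',\qquad j=1,\dots,m,
\end{equation}
where $x_j\in\R^n$ is the $j$th row of the input $x\in\R^{m\times n}$ and the noises are standard Gaussian. In the notation of~\cite{WB}, $g_j=\sigma_w^2\lambda_{b,j}^2/(\sigma_b^2\lambda_{w,j}^2)$.

We write $\PP_x$ and $\E_x$ for probability and expectation under the input $x$. The \emph{energy profile} of $x$ is $e(x)=(\|x_j\|^2)_{j=1}^m$. The energies received by Bob and Willie are $E_b=\ip{g}{e}$ and $E_w=\ip{\one}{e}=\|x\|^2$.

\begin{remark}
Unlike~\cite{WB}, we assume nothing about the rank of $\mathbf H_b$ or the number of Bob's antennas. The assumption on $\mathbf H_w$ loses nothing. A direction that only Bob sees makes the throughput unbounded, and a direction that neither party sees can be removed.
\end{remark}

\subsection{Problem Formulation}
The message $W\in\{1,\dots,M\}$ and the secret key $S\in\{1,\dots,K\}$ are independent and uniform. In an $(n,M,K)$ code, Alice draws her input from a distribution that depends on $(W,S)$. The encoder is \emph{deterministic} if each such distribution is a point mass. From $(Y,S)$, Bob forms a possibly randomized estimate $\widehat W\in\{0,\dots,M\}$, where $0$ stands for silence. Let $f_{ws}(y)$ be the probability that he outputs $w$ given $(y,s)$, so that $\sum_{w\ge1}f_{ws}\le1$. We use
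\begin{gather*}
\bar P_e=\PP(\widehat W\ne W),\qquad P_{\max}=\max_{w,s}\PP(\widehat W\ne w\mid W=w,S=s),\\
\Pfa=\max_s\PP_0(\widehat W\ne0\mid S=s),\qquad P_e=\max_s\PP(\widehat W\ne W\mid S=s)+\Pfa .
\end{gather*}
Willie knows the code. Covertness is measured by $\V_n=\V(\widehat Q^n,Q_0^{\otimes n})$, where $\widehat Q^n$ and $Q_0^{\otimes n}$ are the laws of $Z$ with and without transmission. For $\epsilon\in[0,1)$ and $\delta\in(0,1-\epsilon)$, set
\[
d_\epsilon=Q^{-1}\Big(\frac12\Big(1-\frac{\delta}{1-\epsilon}\Big)\Big),\qquad\text{so that}\qquad (1-\epsilon)\big(1-2Q(d_\epsilon)\big)=\delta .
\]

\begin{definition}\label{def}
A pair $(r,k)$ with $r>0$ and $k\ge0$ is $(\epsilon,\delta)$-achievable if there are $(n,M,K)$ codes with $\V_n\le\delta$ for all large $n$ and
\[
\liminf_{n\to\infty}\frac{\log M}{d_\epsilon\sqrt n}\ge r,\qquad \limsup_{n\to\infty}\frac{\log K}{d_\epsilon\sqrt n}\le k,\qquad \limsup_{n\to\infty}P_e\le\epsilon .
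\]
\end{definition}

\begin{remark}
The setting of~\cite{WB} is $\epsilon=0$ with deterministic encoders. The key condition there, $\limsup\log(MK)/(d_0\sqrt n)\le r+k$, implies ours, and the codes below satisfy both. If $\epsilon+\delta\ge1$, the throughput is unbounded: pad any reliable code with a fraction $\epsilon$ of all-zero codewords.
\end{remark}

\section{Main Results}

For $\theta\ge0$, let $h_\theta=(g-\theta\one)^+$.

\begin{theorem}\label{thm:region}
Let $\epsilon\in[0,1)$ and $\delta\in(0,1-\epsilon)$. A pair $(r,k)$ is $(\epsilon,\delta)$-achievable if and only if $r\le C(k)$, where
\begin{equation}\label{eq:C}
C(k)=\max\Big\{\ip gt:\ t\in\R_+^m,\ \|t\|\le\sqrt2,\ \ip{\one-g}{t}\le k\Big\}
=\min_{0\le\theta<1}\frac{\theta k+\sqrt2\,\|h_\theta\|}{1-\theta}.
\end{equation}
Deterministic encoders suffice. The converse remains true with $\bar P_e$ in place of $P_e$.
\end{theorem}

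The optimal allocation is explicit. For $\theta<g_1$, let $t_\theta=\sqrt2\,h_\theta/\|h_\theta\|$. Let $J$ be the multiplicity of $g_1$, and let $\ttop$ have $\sqrt{2/J}$ in its first $J$ entries and $0$ elsewhere. Thus $t_\theta=\ttop$ for $\theta$ just below $g_1$. Define the two thresholds, which may be negative,
\[
k_0=\ip{\one-g}{\ttop}=\sqrt{2J}\,(1-g_1),\qquad k_1=\ip{\one-g}{t_0}=\frac{\sqrt2}{\|g\|}\sum_{j=1}^m g_j(1-g_j).
\]
The following lemma is proved in Appendix~\ref{app:alloc}.

\begin{lemma}\label{lem:alloc}
The maximum and the minimum in~\eqref{eq:C} are equal. If $k>0$ or $g_1>1$, exactly one of the following cases holds, and $t^*$ and $\theta^*$ are optimal.
\begin{enumerate}
\item[(i)] $k>k_1$. Then $\theta^*=0$ and $t^*=t_0$.
\item[(ii)] $k_0<k\le k_1$. Then $\theta^*\in[0,\min(g_1,1))$ is a solution of $\ip{\one-g}{t_\theta}=k$, and $t^*=t_{\theta^*}$.
\item[(iii)] $0<k\le k_0$. Then $\theta^*=g_1$, $t^*=(k/k_0)\ttop$, and $C(k)=g_1k/(1-g_1)$.
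\end{enumerate}
In cases (ii) and (iii), for all small $|\lambda|$, with $\lambda\ge0$ if $k=k_0$, there is $t\in\R^m_+$ with $\|t\|\le\sqrt2$, $\|t-t^*\|=O(|\lambda|)$, and
\begin{equation}\label{eq:perturb}
\ip{\one-g}{t}=k-\lambda,\qquad \ip gt=C(k)-\frac{\theta^*}{1-\theta^*}\lambda+O(\lambda^2).
\end{equation}
\end{lemma}

In our notation, \cite[Theorem~2]{WB} states that the covert capacity is $\sqrt2\|g\|$ and that the key throughput $R_{\mathrm{key}}=k_1^+$ suffices.

\begin{corollary}\label{cor}
The throughput $\sqrt2\|g\|$ is achievable if and only if $k\ge R_{\mathrm{key}}$. With no key at all ($K=1$), the supremum of achievable throughputs is $C(0)>0$ if $g_1>1$, and no throughput is achievable if $g_1\le1$.
\end{corollary}

\subsection{Converse Proof}

\begin{proposition}\label{prop:conv}
Consider codes along any infinite set of blocklengths that satisfy Definition~\ref{def} with $\bar P_e$ in place of $P_e$. Then $(1-\theta)r-\theta k\le\sqrt2\|h_\theta\|$ for all $\theta\in[0,1)$.
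\end{proposition}

\begin{IEEEproof}
Willie runs two detectors. The first catches inputs with much energy on the sub-channels where $g_j>\theta$. The second catches the remaining inputs that Bob can decode. We use two classical facts. By the Neyman--Pearson lemma, for a standard Gaussian vector $N$, a vector $v$, and a function $f$ with values in $[0,1]$,
\begin{equation}\label{eq:NP}
\Phi^{-1}\big(\E f(v+N)\big)\le\Phi^{-1}\big(\E f(N)\big)+\|v\| .
\end{equation}
The second fact is Gaussian hypercontractivity and its reverse form, applied to indicator functions.

\begin{theorem}[Nelson~\cite{Nelson}, Borell~\cite{Borell}]\label{thm:hyper}
Let $G_1$ and $G'$ be independent standard Gaussian vectors, $\rho\in(0,1)$, and $G_2=\rho G_1+\sqrt{1-\rho^2}\,G'$. For Borel sets $\mathcal A,\mathcal A'$ and $q>1$,
\begin{align}
\E\big[\PP(G_2\in\mathcal A\mid G_1)^q\big]&\le\PP(G_2\in\mathcal A)^{q/(1+\rho^2(q-1))},\label{eq:nelson}\\
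\PP(G_1\in\mathcal A',\,G_2\in\mathcal A)&\ge\big(\PP(G_1\in\mathcal A')\,\PP(G_2\in\mathcal A)\big)^{1/(1-\rho)}.\label{eq:borell}
\end{align}
\end{theorem}

\paragraph{Power detector}
Let $T\in\R^m$ have entries $T_j=(\|Z_j\|^2-n)/\sqrt{2n}$. For an input $x\ne0$, let $\xi=\ip{x}{Z-x}/\|x\|$, which is standard normal under $\PP_x$. The next lemma is proved in Appendix~\ref{app:power}.

\begin{lemma}\label{lem:power}
Let $n\ge4$ and $e=e(x)$. Under $\PP_x$,
\begin{align}
\V\big(\mathcal L(T),\mathcal N(e/\sqrt{2n},\mathbf I_m)\big)&\le c\,(n^{-1/2}+\|e\|/n),\label{eq:clt}\\
\V\big(\mathcal L(\xi,T),\mathcal L(\xi)\otimes\mathcal L(T)\big)&\le c\,(1+\|x\|)\,n^{-1/2}.\label{eq:indep}
\end{align}
Moreover, fix a unit vector $u\in\R_+^m$ and $\bar\mu>0$, and let $\mu_x=\ip u{e(x)}/\sqrt{2n}$. For all $x$ and $\tau$,
\begin{equation}\label{eq:miss}
\PP_x(\ip uT\le\tau)\le\Phi\big(\tau-\min(\mu_x,\bar\mu)\big)+c\,n^{-1/2},\qquad \PP_0(\ip uT>\tau)\le Q(\tau)+c\,n^{-1/2}.
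\end{equation}
\end{lemma}

\paragraph{A detector built from Bob's decoder}
The next lemma is proved in Appendix~\ref{app:transfer}. The set it provides does not depend on the input, which is why private randomness cannot help Alice.

\begin{lemma}\label{lem:transfer}
Let $0<\theta<\theta'<1$ and $\eta\in(0,1)$. There is $c=c(\theta,\theta',\eta)$ with the following property. For every $n$, every $E\ge0$, and every measurable $f:\R^{m\times n}\to[0,1]$, there is a set $\mathcal B$ such that
\begin{equation}\label{eq:transfer}
\PP_0(Z\in\mathcal B)^{\theta'}\le\E_0f(Y)\,\exp\big(E/2+c\sqrt E+c\big),
\end{equation}
and $\PP_x(Z\in\mathcal B)\ge1-\eta$ for every $x$ with $\E_xf(Y)\ge\eta$ and $\ip{h_\theta}{e(x)}\le E$.
\end{lemma}

\paragraph{Lower bound on the variational distance}
Write $d=d_\epsilon$ and suppose that the claim fails. By continuity, there are $0<\theta<\theta'<1$ and $\nu>1$ with
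\begin{equation}\label{eq:viol}
(1-\theta')r-\theta'k>\nu\sqrt2\,\|h_\theta\| .
\end{equation}
Fix $\eta\in(0,Q(\nu d))$ and set $E=2\sqrt2\,\nu\|h_\theta\|d\sqrt n$. Call $(w,s)$ \emph{regular} if $\E_0f_{ws}(Y)\le1/(\eta M)$. Since $\sum_wf_{ws}\le1$, at most a fraction $\eta$ of the pairs are not regular. Let $\mathcal B$ be the union, over regular pairs, of the sets that Lemma~\ref{lem:transfer} gives for $f_{ws}$. The union bound and~\eqref{eq:transfer} yield
\[
\theta'\log\PP_0(Z\in\mathcal B)\le\theta'\log K-(1-\theta')\log M+E/2+O(n^{1/4}),
\]
which tends to $-\infty$ by~\eqref{eq:viol}.

Let $u=h_\theta/\|h_\theta\|$, or $u=g/\|g\|$ if $h_\theta=0$. Willie raises an alarm if $Z\in\mathcal B$ or $\ip uT>\nu d$. By~\eqref{eq:miss}, his false-alarm probability is at most $Q(\nu d)+o(1)$, and every input is detected with probability at least $Q(\nu d)-o(1)$.

Call $(w,s,x)$ \emph{good} if $(w,s)$ is regular and $\E_xf_{ws}(Y)\ge\eta$. By Markov's inequality, the transmitted triple is good with probability at least $1-\eta-\bar P_e/(1-\eta)$. Consider a good triple.
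\begin{itemize}
\item If $\ip{h_\theta}{e(x)}\le E$, it is detected with probability at least $1-\eta\ge1-Q(\nu d)$, by Lemma~\ref{lem:transfer}.
\item Otherwise $h_\theta\ne0$ and $\mu_x>2\nu d$. It is then detected with probability at least $1-Q(\nu d)-o(1)$, by~\eqref{eq:miss}.
\end{itemize}
Subtracting the false-alarm probability from the detection probability gives
\[
\delta\ge\V_n\ge\Big(1-\eta-\frac{\epsilon}{1-\eta}\Big)\big(1-2Q(\nu d)\big)-o(1).
\]
Letting $n\to\infty$ and then $\eta\to0$, we obtain $\delta\ge(1-\epsilon)(1-2Q(\nu d))>\delta$, a contradiction.
\end{IEEEproof}

\subsection{Achievability Proof}
We prove a bound that is precise enough for Section~\ref{sec:second} as well. For $p\in[0,1]$ and $\mu>0$, define
\begin{equation}\label{eq:Psi}
\Psi(p,\mu)=1-\int_\R\min\big(\phi(y),(1-p)\phi(y-\mu)\big)\,dy=\sup_\tau\big[1-Q(\tau)-(1-p)\Phi(\tau-\mu)\big].
\end{equation}
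For $p<1$, the supremum is attained at a finite $\tau$. The function $\Psi$ is continuous and strictly increasing in $p$. It satisfies $\Psi(0,\mu)=1-2Q(\mu/2)$, $\Psi(1,\mu)=1$, and $\Psi(p,\mu)\le\Psi(0,\mu)+p$.

\begin{proposition}\label{prop:ach}
For each $c_0>1$ there is $c$ such that the following holds for all large $n$. Let $e\in\R^m_+$ and $a>0$ be such that $E_b$, $E_w$, and $a^2$ lie in $[\sqrt n/c_0,\,c_0\sqrt n]$. Let $MQ(a)\le1$ and $\log K\le c_0\sqrt n$, and set
\[
p=Q\Big(\frac{\log(MK/n)-E_w/2}{\sqrt{E_w}}\Big).
\]
Then there is a deterministic $(n,M,K)$ code with
\begin{gather}
\Pfa\le MQ(a),\qquad P_{\max}\le Q(\sqrt{E_b}-a)+c\,n^{-1/4}MQ(a)+1/n,\label{eq:rel}\\
\V_n\le\Psi\big(p,\|e\|/\sqrt{2n}\big)+c\min(p,n^{-1/4})+c\,n^{-1/2}.\label{eq:cov}
\end{gather}
\end{proposition}

\begin{IEEEproof}
Draw the $MK$ codewords $x_{ws}$ independently. The rows of each codeword are independent, and row $j$ is uniform on the sphere of radius $\sqrt{e_j}$ in $\R^n$. Let $v_{ws}$ be the unit-norm matrix whose $j$th row is $\sqrt{g_j/E_b}$ times that of $x_{ws}$. Given $s$, Bob outputs the $w$ that maximizes $\ip{v_{ws}}{Y}$ if this maximum exceeds $a$, and $0$ otherwise. The next two lemmas, proved in Appendices~\ref{app:rel} and~\ref{app:cov}, show that some realization has both properties.

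\begin{lemma}\label{lem:rel}
The random code satisfies~\eqref{eq:rel} with probability $1-o(1)$.
\end{lemma}
\begin{lemma}\label{lem:cov}
The random code satisfies~\eqref{eq:cov} with probability at least $1/2$.
\end{lemma}
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:region}]
The converse follows from Proposition~\ref{prop:conv} and Lemma~\ref{lem:alloc}. For achievability, let $0<r\le C(k)$ and $d=d_\epsilon$. Scaling down a maximizer gives a feasible $t$ in~\eqref{eq:C} with $\ip gt=r$. Apply Proposition~\ref{prop:ach} with
\[
e=2d\sqrt n\,(1-n^{-1/8})\,t,\quad a=\sqrt{E_b}-\log n,\quad M=\Big\lfloor\frac1{nQ(a)}\Big\rfloor,\quad K=\Big\lceil\exp\Big(\frac{E_w-E_b}2+n^{3/8}\Big)\Big\rceil .
\]
Then $\log M=E_b/2-O(n^{1/4}\log n)$. The two throughputs therefore converge to $r$ and $\ip{\one-g}{t}^+\le k$, and $p\le Q(cn^{1/8})$. Hence $P_{\max}+\Pfa\to0$, and for large $n$,
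\[
\V_n\le1-2Q\big(d(1-n^{-1/8})\big)+O(n^{-1/2})\le\frac{\delta}{1-\epsilon}.
\]
Now enlarge the message set to $\lceil M/(1-\epsilon)\rceil$, encode every new message as $0$, and keep the decoder. This multiplies $\V_n$ by the fraction of original messages, which is at most $1-\epsilon$. It also gives $P_e\le\epsilon+o(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor}]
The vector $t_0$ is the unique maximizer of $\ip gt$ subject to $\|t\|\le\sqrt2$, and it is feasible exactly when $k\ge k_1$. This proves the first claim.

If $g_1>1$, then $\ip{\one-g}{\ttop}<0$. Mixing a maximizer for $k=0$ with a little of $\ttop$ gives $t$ with $\ip{\one-g}{t}<0$ and $\ip gt$ arbitrarily close to $C(0)$. For such $t$, the construction above has $K=1$ for large $n$. If $g_1\le1$ and $K=1$, Willie can simulate $Y$ from $Z$ and run Bob's decoder. This gives $\V_n\ge1-P_e$, which is incompatible with $\epsilon+\delta<1$.
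\end{IEEEproof}

\section{Second- and Third-Order Asymptotics}\label{sec:second}

In this section encoders are deterministic, as in~\cite{TB,ZZL}. Fix $k\ge0$ with $k>0$ or $g_1>1$, and write $C=C(k)$ and $\theta=\theta^*$. For the value of $d$ specified below, let
\[
K=\lceil\exp(kd\sqrt n)\rceil,\qquad a_0=\sqrt{2Cd}\;n^{1/4},\qquad b_0=\sqrt{2(C+k)d}\;n^{1/4}.
\]
Let $M^*_{\max}$ be the largest $M$ for which an $(n,M,K)$ code has $\V_n\le\delta$ and $P_{\max}\le\epsilon$. Define $M^*_{\mathrm{avg}}$ in the same way with $\bar P_e\le\epsilon$.

\begin{theorem}\label{thm:second}
\begin{enumerate}
\item[(a)] Let $\epsilon,\delta\in(0,1)$ and $d=d_0$. Then
\begin{equation}\label{eq:second}
\log M^*_{\max}=Cd\sqrt n-\frac{a_0\alpha_n+\theta\,b_0\beta_n}{1-\theta}+o(n^{1/4}),
\end{equation}
where
\[
\alpha_n=Q^{-1}(\epsilon),\qquad
\beta_n=\begin{cases}\sqrt{\tfrac12\log n}&\text{if }k\ge k_0,\\ Q^{-1}(p^*)&\text{if }k<k_0,\end{cases}
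\]
and $p^*\in(0,1)$ is the unique solution of $\Psi(p^*,2dk/k_0)=\delta$.
\item[(b)] If in addition $k>k_1$, so that $C=\sqrt2\|g\|$, then
\begin{equation}\label{eq:third}
\log M^*_{\max}=Cd\sqrt n-\sqrt{2Cd}\;Q^{-1}(\epsilon)\,n^{1/4}+\tfrac14\log n+O(1).
\end{equation}
The upper bound in~\eqref{eq:third}, with $C=\sqrt2\|g\|$, holds for keys of any size.
\item[(c)] Let $\epsilon\in(0,1)$, $\delta\in(0,1-\epsilon)$, $d=d_\epsilon$, and $k\ge k_0$. Then $\log M^*_{\mathrm{avg}}$ satisfies~\eqref{eq:second} with $\alpha_n=\beta_n=\sqrt{\tfrac12\log n}$.
\end{enumerate}
\end{theorem}

Throughout the proof, let $\delta'=1-2Q(d)$. This equals $\delta$ in (a) and (b), and $\delta/(1-\epsilon)$ in (c). Let $\mu^*=\sqrt2\,d\|t^*\|$, which equals $2d$ if $k\ge k_0$ and $2dk/k_0$ otherwise. We use~\eqref{eq:miss} with $\bar\mu=2d+1$.

\subsection{Converse Proof}
We index quantities by the codeword $x=x_{ws}$, and $\mathrm{avg}$ denotes the average over $(w,s)$. Let $\epsilon_x=1-\E_xf_{ws}(Y)$ and $\alpha_x=Q^{-1}(\epsilon_x)$. By~\eqref{eq:NP},
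\begin{equation}\label{eq:kraft}
\E_0f_{ws}(Y)\ge Q\big(\sqrt{E_b(x)}-\alpha_x\big),\qquad\text{while}\qquad \mathrm{avg}\,\E_0f_{ws}(Y)\le1/M .
\end{equation}

\paragraph{Third-order bound}
Let $K$ be arbitrary and $\alpha=Q^{-1}(\epsilon)$, so that $\alpha_x\ge\alpha$. Willie uses the power detector with $u=g/\|g\|$ and $\tau=d$. Then $\mu_x=E_b(x)/(\|g\|\sqrt{2n})$. For a constant $D$, put $\mu_0=2d+D/\sqrt n$ and $E_0=\|g\|\sqrt{2n}\,\mu_0$. Since $\V_n\le1-2Q(d)$ and $\Phi$ is $1$-Lipschitz, \eqref{eq:miss} gives, for $n\ge D^2$,
\[
Q(d)-\frac{c}{\sqrt n}\le\mathrm{avg}\,\Phi\big(d-\min(\mu_x,\mu_0)\big)\le Q(d)-\frac{\phi(d+1)D}{\sqrt n}+\mathrm{avg}\,(\mu_0-\mu_x)^+ .
\]
Here $c$ does not depend on $D$, so a large $D$ forces $\mathrm{avg}\,(E_0-E_b(x))^+\ge1$. For large $n$, we have $\phi\ge\phi(\sqrt{E_0}-\alpha)$ on $[-\alpha,\sqrt{E_0}-\alpha]$. Therefore
\[
Q\big(\sqrt{E_b(x)}-\alpha\big)\ge\frac{(E_0-E_b(x))^+}{2\sqrt{E_0}}\,\phi\big(\sqrt{E_0}-\alpha\big).
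\]
Averaging and using~\eqref{eq:kraft}, we get $\log M\le\frac12(\sqrt{E_0}-\alpha)^2+\frac12\log E_0+O(1)$. Since $E_0=2\sqrt2\|g\|d\sqrt n+O(1)$, this is the upper bound in~\eqref{eq:third}.

\paragraph{Energy profiles of a code that is too large}
For (a) and (c), suppose that for some $\eta>0$ and infinitely many $n$,
\[
\Delta:=\log M-Cd\sqrt n\ \ge\ \Delta_0:=-\frac{a_0\alpha_n+\theta b_0\beta_n}{1-\theta}+\eta\,n^{1/4}.
\]
By the previous paragraph in (a), and by Proposition~\ref{prop:conv} in (c), $\log M=\Theta(\sqrt n)$. Set
\[
\ell=\sqrt{2\log n},\qquad a=Q^{-1}\Big(\frac nM\Big),\qquad b=Q^{-1}\Big(\frac1{nMK}\Big),\qquad \beta_x=b-\|x\| .
\]
Then $a^2=2\log M+O(\log n)$ and $b^2=2\log(MK)+O(\log n)$. Hence $a-a_0$ and $b-b_0$ are $O(n^{-1/4}(|\Delta|+\log n))$.

Now call a codeword \emph{regular} if $\E_0f_{ws}(Y)\le n/M$. By~\eqref{eq:kraft}, at most a fraction $1/n$ of the codewords are not regular, and regular codewords satisfy $\sqrt{E_b(x)}\ge a+\alpha_x$. Fix $\vartheta\in[0,1)$. If $\alpha,\beta\in[-\ell,\ell]$ and a regular codeword has $\alpha_x\ge\alpha$ and $\beta_x\ge\beta$, then
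\begin{align}
\ip{h_\vartheta}{e(x)}&\ge E_b(x)-\vartheta E_w(x)\ge(a+\alpha)^2-\vartheta(b-\beta)^2\nonumber\\
&\ge2d\sqrt n\,\big[C-\vartheta(C+k)\big]+2\big[(1-\vartheta)\Delta_0+a_0\alpha+\vartheta b_0\beta\big]-O(\log n).\label{eq:key}
\end{align}
In the last step, $\Delta$ enters through $2(1-\vartheta)\Delta-O(\ell n^{-1/4})|\Delta|$. This bound increases with $\Delta$ for large $n$, so $\Delta$ may be replaced by $\Delta_0$.

Let $u=t^*/\|t^*\|$. We draw two conclusions from~\eqref{eq:key}.

First, take $\vartheta=\theta$ in cases (i) and (ii), and $\vartheta$ just below $g_1$ in case (iii). Then $h_\vartheta$ is a positive multiple of $u$, and $C-\vartheta(C+k)=\|h_\vartheta\|\|t^*\|$. Hence every regular codeword with $\alpha_x,\beta_x\ge-\ell$ satisfies
\begin{equation}\label{eq:coarse}
\mu_x\ge\mu^*-O(\ell n^{-1/4}).
\end{equation}

Second, take $\vartheta=\theta$, for which $C-\theta(C+k)=\sqrt2\|h_\theta\|$. Call a regular codeword \emph{tight} if $\alpha_x\ge\alpha_n-\eta'$ and $\beta_x\ge\beta_n-\eta'$. For a small enough constant $\eta'>0$, a tight codeword satisfies
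\[
\ip{h_\theta}{e(x)}\ge2\sqrt2\,\|h_\theta\|d\sqrt n+(1-\theta)\eta\,n^{1/4}.
\]
In cases (i) and (ii), this means $\mu_x\ge2d+cn^{-1/4}$. In case (iii) we have $h_\theta=0$, so no codeword is tight.

\paragraph{Willie's test}
Willie raises an alarm if $\ip uT>\tau$, or if $\ip{x'}{Z}>b\|x'\|$ for some codeword $x'\neq0$. The second event has probability at most $MKQ(b)=1/n$ under silence. If $q_x$ is the probability of missing the codeword $x$, then
\begin{equation}\label{eq:Vlow}
\V_n\ge1-Q(\tau)-\mathrm{avg}\,q_x-O(n^{-1/2}).
\end{equation}
For $x\ne0$, a miss requires $\xi\le\beta_x$ and $\ip uT\le\tau$. We claim that every regular codeword with $\alpha_x\ge-\ell$ satisfies
\begin{equation}\label{eq:product}
q_x\le\Phi(\beta_x)\,\Phi(\tau-\mu^*)+O(\ell n^{-1/4}).
\end{equation}
If $\beta_x<-\ell$, then $q_x\le1/n$. Otherwise $\|x\|=O(n^{1/4})$, and the claim follows from~\eqref{eq:indep}, \eqref{eq:miss}, and~\eqref{eq:coarse}.

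\paragraph{The case $k<k_0$}
This case arises only in (a), where $\alpha_x\ge\alpha_n$ for all $x$. No codeword is tight, so every regular codeword has $\beta_x<\beta_n-\eta'$. Let $p'=Q(\beta_n-\eta')>p^*$, and choose the $\tau$ that attains $\Psi(p',\mu^*)$ in~\eqref{eq:Psi}. By~\eqref{eq:Vlow} and~\eqref{eq:product}, $\V_n\ge\Psi(p',\mu^*)-o(1)>\delta$, a contradiction.

\paragraph{The case $k\ge k_0$}
Take $\tau=d$, so that $\Phi(\tau-\mu^*)=Q(d)$, and let $G_x=1-Q(d)-q_x$. Since $Q(y)\sim\phi(y)/y$ as $y\to\infty$,
\begin{equation}\label{eq:tail}
Q\Big(\sqrt{\tfrac12\log n}-\eta'\Big)\Big/\big(\ell n^{-1/4}\big)\to\infty .
\end{equation}
For some constant $c_1>0$ and large $n$, every regular codeword falls into one of four classes.
\begin{enumerate}
\item It is tight. Then $G_x\ge\delta'+c_1n^{-1/4}$ by~\eqref{eq:miss}.
\item It has $\alpha_x\ge-\ell$ and $\beta_x<\beta_n-\eta'$. Then $G_x\ge\delta'+c_1n^{-1/4}$ by~\eqref{eq:product} and~\eqref{eq:tail}.
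\item It has $-\ell\le\alpha_x<\alpha_n-\eta'$, which can happen only in (c). Then $G_x\ge\delta'-O(\ell n^{-1/4})$ by~\eqref{eq:product}. Since $\epsilon_x>Q(\alpha_n-\eta')$, \eqref{eq:tail} gives $G_x\ge(1-\epsilon_x)(\delta'+c_1n^{-1/4})$.
\item It has $\alpha_x<-\ell$, which can happen only in (c). Then $1-\epsilon_x\le1/n$, and $G_x\ge-O(n^{-1/2})$ by~\eqref{eq:miss}.
\end{enumerate}
In (a), \eqref{eq:Vlow} yields $\V_n\ge\delta'+c_1n^{-1/4}-O(n^{-1/2})$. In (c), it yields $\V_n\ge(1-\epsilon)(\delta'+c_1n^{-1/4})-O(n^{-1/2})$. Both bounds exceed $\delta$ for large $n$, which completes the converse.\hfill\IEEEQED

\subsection{Achievability Proof}

\paragraph{Third-order bound}
For a constant $D$, apply Proposition~\ref{prop:ach} with
\[
e=(2d\sqrt n-D)\,t_0,\qquad a=\sqrt{E_b}-Q^{-1}(\epsilon)-Dn^{-1/4},\qquad M=\lfloor1/Q(a)\rfloor .
\]
Then $\log M=a^2/2+\log a+O(1)$, which is the right-hand side of~\eqref{eq:third}. Also $\log(MK)-E_w/2=(k-k_1)d\sqrt n+o(\sqrt n)$, so $p\le\exp(-c\sqrt n)$. Hence
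\[
P_{\max}\le Q\big(Q^{-1}(\epsilon)+Dn^{-1/4}\big)+cn^{-1/4},\qquad \V_n\le1-2Q\Big(d-\frac{D}{2\sqrt n}\Big)+\frac c{\sqrt n},
\]
with $c$ independent of $D$. For large $D$, these bounds are at most $\epsilon$ and $\delta$ once $n$ is large.

\paragraph{Choice of parameters for (a) and (c)}
Fix $\eta>0$ and let
\[
\alpha=\alpha_n+\eta,\qquad\beta=\beta_n+\eta,\qquad\lambda=\frac{a_0\alpha+b_0\beta}{d\sqrt n},\qquad\omega=\frac{n^{-1/4}}{\log n}.
\]
In cases (ii) and (iii), take $t$ as in~\eqref{eq:perturb}. This is allowed because $\lambda=O(n^{-1/4}\sqrt{\log n})$, and $\lambda>0$ for large $n$ if $k=k_0$. In case (i), take $t=t^*$. Apply Proposition~\ref{prop:ach} with
\[
e=2d\sqrt n\,(1-\omega)\,t,\qquad a=\sqrt{E_b}-\alpha,\qquad M=\lfloor1/(nQ(a))\rfloor .
\]
Since $\sqrt{E_b}=a_0+O(\sqrt{\log n})$, we obtain
\[
\log M=\frac{E_b}2-a_0\alpha+O(\log n)=Cd\sqrt n-\frac{a_0\alpha+\theta b_0\beta}{1-\theta}+o(n^{1/4}).
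\]
This is within $O(\eta)\,n^{1/4}$ of~\eqref{eq:second}, and $\eta$ is arbitrary. It remains to check the constraints.

\paragraph{Reliability and covertness}
By~\eqref{eq:rel}, $P_{\max}\le\epsilon_n:=Q(\alpha_n+\eta)+2/n$ for large $n$. In (a), this is at most $\epsilon$.

In cases (ii) and (iii), $\log(MK)-E_w/2=b_0\beta+o(n^{1/4})$ and $\sqrt{E_w}=b_0+O(\sqrt{\log n})$. Hence $p\le Q(\beta_n+\eta/2)$ for large $n$. This also holds in case (i), where $p\le\exp(-c\sqrt n)$. If $k<k_0$, then~\eqref{eq:cov} gives $\V_n\le\Psi(Q(\beta_n+\eta/2),\mu^*)+o(1)<\delta$. If $k\ge k_0$, then $p=o(\omega)$, and~\eqref{eq:cov} gives
\[
\V_n\le1-2Q\big(d(1-\omega)\big)+o(\omega)\le\delta'-c\,\omega .
\]
This proves (a).

In (c), $\epsilon_n=o(\omega)$. Pad the code with all-zero codewords to $\lfloor M(1-\epsilon_n)/(1-\epsilon)\rfloor$ messages. The original messages form a fraction $\kappa\ge(1-\epsilon)/(1-\epsilon_n)$, with $\kappa=1-\epsilon+o(\omega)$. The padded code has $\bar P_e\le1-\kappa(1-\epsilon_n)\le\epsilon$ and $\V_n\le\kappa(\delta'-c\omega)\le\delta$.\hfill\IEEEQED

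\section{Comparison and Discussion}

The allocation $t_0$ of~\cite{WB} uses every sub-channel. With a key below $R_{\mathrm{key}}$, Alice should instead subtract a common level $\theta^*$ from the gains and drop the sub-channels below it. For example, let $g=(\frac54,\frac12,\frac12,\frac12)$. The covert capacity is about $2.15$, and it requires $R_{\mathrm{key}}\approx0.41$. Every positive multiple of $t_0$ violates the constraint in~\eqref{eq:C} at $k=0$. Yet $\theta^*=7/20$ gives $C(0)=9\sqrt{2/39}\approx2.04$, so about $95\%$ of the capacity is available with no key.

Expansion~\eqref{eq:third} is the Gaussian MIMO counterpart of the result of~\cite{ZZL}, with a remainder $O(1)$ in place of $O(\log n)$. It coincides with the minimum-energy expansion of~\cite{PPV} at received energy $2Cd\sqrt n$. Thus, up to $O(1)$ nats, covertness with a long key acts only as an energy constraint.

We know of no earlier exact second-order result for covert communication with a limited key. The term in $\beta_n$ has the following interpretation. A short key lets Willie recognize the codeword with some probability $p$, as in the second-order analysis of resolvability~\cite{WH}. When $k<k_0$, the power detector leaves part of the budget $\delta$ unused, and $p$ can be a constant. When $k\ge k_0$, a larger $p$ must be paid for with lower power, and the balance occurs near $p=n^{-1/4}$. A similar balance produces the $\sqrt{\log n}$ factor in~\cite{YCDP}.

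Both theorems extend to an unknown warden channel. Suppose $\mathbf H_w$ lies in a set that contains a matrix $\mathbf H_0$ with trivial null space such that $\mathbf H_w^\intercal\mathbf H_w\preceq\mathbf H_0^\intercal\mathbf H_0$ throughout the set. Then $\mathbf H_w=\mathbf F\mathbf H_0$, where $\mathbf F=\mathbf H_w\mathbf H_0^\dagger$ has spectral norm at most one. Willie's output can be simulated from that of $\mathbf H_0$ by applying $\mathbf F$ and adding noise of covariance $\sigma_w^2(\mathbf I-\mathbf F\mathbf F^\intercal)$. Hence $\mathbf H_0$ is the worst case for every code, as in~\cite{SL}. This covers the uncertainty set of~\cite[Sec.~IV]{WB} and does not require aligned channels.

Theorem~\ref{thm:region} is complete at first order. At second order, we have not treated encoders with private randomness, the average probability of error when $k<k_0$, or the boundary case $k=0$ with $g_1\le1$.

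\appendices

\section{Proof of Lemma~\ref{lem:alloc}}\label{app:alloc}
For every feasible $t$ and every $\theta\in[0,1)$,
\begin{equation}\label{eq:dual}
(1-\theta)\ip gt=\theta\ip{\one-g}{t}+\ip{g-\theta\one}{t}\le\theta k+\sqrt2\|h_\theta\| .
\end{equation}
Each pair $(t^*,\theta^*)$ in the lemma gives equality, and is therefore optimal. If $k=0$ and $g_1<1$, equality holds for $t=0$ and $\theta=g_1$. If $k=0$ and $g_1=1$, it holds for $t=\ttop$ and $\theta$ just below $1$.

The three cases cover all other situations. They are disjoint: if $k_0\ge0$, then $g_1\le1$, and $\|g\|^2\le g_1\sum_jg_j$ gives $k_1\ge\sqrt2(1-g_1)\sum_jg_j/\|g\|\ge k_0$.

In case (ii), $\theta^*$ exists by the intermediate value theorem. Indeed, $\ip{\one-g}{t_\theta}$ is continuous and equals $k_1\ge k$ at $\theta=0$. If $g_1\le1$, it equals $k_0<k$ just below $g_1$. If $g_1>1$, it is negative at $\theta=1$.

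In case (iii), $t=((k-\lambda)/k_0)\ttop$ satisfies~\eqref{eq:perturb}. In case (ii), $t^*$ is not constant on its support, since otherwise $t^*=\ttop$ and $k=k_0$. The indicator vector of this support therefore has a nonzero component $v$ orthogonal to $t^*$. For small $|\sigma|$, the vector $t(\sigma)=\sqrt2\,(t^*+\sigma v)/\|t^*+\sigma v\|$ is nonnegative and equals $t^*+\sigma v+O(\sigma^2)$. On the support, $g-\theta^*\one$ is proportional to $t^*$. Hence
\[
\ip{g-\theta^*\one}{t(\sigma)}=\sqrt2\|h_{\theta^*}\|+O(\sigma^2),\qquad \ip{\one-g}{t(\sigma)}=k+(1-\theta^*)\|v\|^2\sigma+O(\sigma^2).
\]
Choose $\sigma=O(|\lambda|)$ so that the second quantity equals $k-\lambda$. The identity in~\eqref{eq:dual} then gives~\eqref{eq:perturb}.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:power}}\label{app:power}
Stein's method bounds the variational distance between $\mathcal L(F)$ and $\mathcal N(0,1)$ by $\sup|\E[f'(F)-Ff(F)]|$, where the supremum is over bounded $C^1$ functions with $|f'|\le2$~\cite[Ch.~3]{NP}. Write $Z_j=x_j+N$ and take
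\[
F=T_j-\frac{e_j}{\sqrt{2n}}=\frac{\ip{2x_j+N}{N}-n}{\sqrt{2n}}.
\]
Gaussian integration by parts gives $\E[Ff(F)]=\E[f'(F)\ip{2x_j+N}{x_j+N}]/n$. The distance is therefore at most
\[
\frac2n\,\E\big|2e_j+3\ip{x_j}{N}+\|N\|^2-n\big|\le\frac2n\big(2e_j+3\sqrt{e_j}+\sqrt{2n}\big).
\]
The $T_j$ are independent, so summing over $j$ proves~\eqref{eq:clt}.

Next, rotate each row so that $x_j$ lies on the first axis, and let $\xi_j$ be the first noise coordinate in that row. Then $\|Z_j\|^2=e_j+D_j+R_j$, where $D_j=2\sqrt{e_j}\,\xi_j+\xi_j^2$ and the $R_j\sim\chi^2_{n-1}$ are independent of $(\xi_1,\dots,\xi_m)$. The variable $\xi$ is a function of $(\xi_1,\dots,\xi_m)$. The density of $R_j$ is unimodal with maximum at most $c/\sqrt n$. A shift by $y$ thus moves its law by at most $c|y|/\sqrt n$ in variational distance.

Conditioning on the $\xi_j$ shows that deleting the $D_j$ from $T$ changes $\mathcal L(\xi,T)$ by at most $c\sum_j\E|D_j|/\sqrt n\le c(1+\|x\|)/\sqrt n$. The resulting law is a product, and its second marginal is within the same distance of $\mathcal L(T)$. This proves~\eqref{eq:indep}.

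Finally, $T_j$ is stochastically increasing in $e_j$, and $u\ge0$. To bound $\PP_x(\ip uT\le\tau)$ from above, we may therefore set $e_j=0$ where $u_j=0$, and scale $e$ down until $\mu_x\le\bar\mu$. Then $\|e\|=O(\sqrt n)$, and both bounds in~\eqref{eq:miss} follow from~\eqref{eq:clt}.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}

\paragraph{Enhancing Bob's channel}
Write $h=h_\theta$. Consider two observations with independent standard Gaussian noises,
\[
U_j=\sqrt\theta\,x_j+N^{(1)}_j,\qquad U'_j=\sqrt{h_j}\,x_j+N^{(2)}_j .
\]
Since $\theta+h_j\ge g_j$, the variables
\[
\frac{\sqrt{g_j}}{\theta+h_j}\big(\sqrt\theta\,U_j+\sqrt{h_j}\,U_j'\big)+\sqrt{1-\frac{g_j}{\theta+h_j}}\;N_j^{(3)},
\]
with fresh noise $N^{(3)}$, have the law of $Y$ for every input. Averaging over $N^{(3)}$ gives a function $\tilde f$ with values in $[0,1]$ such that $\E_x\tilde f(U,U')=\E_xf(Y)$ for all $x$.

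\paragraph{Removing $U'$}
Let $\gamma=Q^{-1}(\eta/2)>0$, and define
\[
f_1(u)=\E\tilde f(u,N^{(2)}),\qquad\mathcal A=\{u:f_1(u)\ge Q(\sqrt E+\gamma)\}.
\]
Markov's inequality and the bound $Q(y)\ge\phi(y+1)$ for $y\ge0$ give
\begin{equation}\label{eq:A0}
\PP_0(U\in\mathcal A)\le\frac{\E_0f(Y)}{\phi(\sqrt E+\gamma+1)} .
\end{equation}
Let $x$ satisfy the two conditions of the lemma. The mean of $U'$ has norm at most $\sqrt E$. By~\eqref{eq:NP}, $\E_x\tilde f(u,U')\le\Phi(-\gamma)=\eta/2$ for every $u\notin\mathcal A$. Since $\E_x\tilde f(U,U')\ge\eta$, it follows that $\PP_x(U\in\mathcal A)\ge\eta/2$.

\paragraph{Passing from $U$ to $Z$}
Realize $U$ as $\sqrt\theta\,Z+\sqrt{1-\theta}\,N$, with $N$ independent of $Z$. Define
\[
f_2(z)=\PP\big(\sqrt\theta\,z+\sqrt{1-\theta}\,N\in\mathcal A\big),\qquad\lambda=\tfrac12(\eta^2/2)^{1/(1-\sqrt\theta)},\qquad\mathcal B=\{z:f_2(z)\ge\lambda\}.
\]
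Take $\rho=\sqrt\theta$ and $q=(1-\theta)/(\theta'-\theta)>1$, so that $q/(1+\rho^2(q-1))=1/\theta'$. Markov's inequality and~\eqref{eq:nelson} give
\[
\PP_0(Z\in\mathcal B)\le\lambda^{-q}\,\PP_0(U\in\mathcal A)^{1/\theta'}.
\]
Together with~\eqref{eq:A0}, this proves~\eqref{eq:transfer}.

Under $\PP_x$, the pair $(Z-x,\,U-\sqrt\theta x)$ has the law of $(G_1,G_2)$ in Theorem~\ref{thm:hyper}. If $\PP_x(Z\notin\mathcal B)>\eta$, then~\eqref{eq:borell} gives
\[
\lambda\ge\E_x\big[f_2(Z);\,Z\notin\mathcal B\big]=\PP_x(Z\notin\mathcal B,\,U\in\mathcal A)\ge(\eta^2/2)^{1/(1-\sqrt\theta)}=2\lambda,
\]
which is impossible. Hence $\PP_x(Z\in\mathcal B)\ge1-\eta$.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:rel}}\label{app:rel}
The bound on $\Pfa$ is the union bound. For the error probability, note that $MK=\exp(O(\sqrt n))$. Fix the transmitted direction $v=v_{ws}$, let $v'=v_{w's}$ with $w'\ne w$, and put $\rho=\ip v{v'}$.

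Given $v$, the variable $\rho$ is a convex combination of independent variables, each distributed as one coordinate of a uniform unit vector in $\R^n$. The even moments of such a coordinate are at most those of $\mathcal N(0,1/n)$, and its odd moments vanish. Hence
\begin{equation}\label{eq:subg}
\E\exp(y\rho)\le\exp\big(y^2/(2n)\big)\qquad\text{for all }y\in\R.
\end{equation}
Thus $\PP(|\rho|>1/2)\le2\exp(-n/8)$. With probability $1-o(1)$, all pairs of codewords have $|\rho|\le1/2$.

Let $A=\ip vY\sim\mathcal N(\sqrt{E_b},1)$ and $A'=\ip{v'}Y$. Then $A'=\rho A+\sqrt{1-\rho^2}\,\zeta$, where $\zeta$ is standard normal and independent of $A$. Define $\psi(\rho)=\PP(A>a,\,A'\ge A)$ for $|\rho|\le1/2$, and $\psi(\rho)=0$ otherwise. On the event above, the error probability of $(w,s)$ is at most
\[
Q(\sqrt{E_b}-a)+\Sigma_{ws},\qquad\text{where }\Sigma_{ws}=\sum_{w'\ne w}\psi\big(\ip{v_{ws}}{v_{w's}}\big).
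\]

We first bound the mean of $\psi$. For $|\rho|\le1/2$, we have $\frac{1-\rho}{1+\rho}\ge\max(\frac13,1-2\rho)$. So for $y>0$,
\[
\PP(A'\ge A\mid A=y)=Q\Big(y\sqrt{\tfrac{1-\rho}{1+\rho}}\Big)\le\frac{\sqrt3}{y}\,\phi(y)\exp(\rho y^2).
\]
For $y\in[a,a+1]$, the right-hand side has mean at most $c\,\phi(y)/a$ over $\rho$, by~\eqref{eq:subg} and $a^4=O(n)$. The left-hand side decreases in $y$, and the density of $A$ is at most $1$. Therefore
\[
\E\psi(\rho)\le\frac ca\Big(\int_a^{a+1}\phi(y)\,dy+\phi(a+1)\Big)\le\frac{2c\,Q(a)}a,
\]
and $\E\Sigma_{ws}\le c\,n^{-1/4}MQ(a)$.

We now show that no expurgation is needed. For $|\rho|\le1/2$,
\[
\psi(\rho)\le\PP(A'\ge A)=Q\big(\sqrt{E_b(1-\rho)/2}\big)\le B:=\exp(-E_b/8).
\]
Given $v_{ws}$, the sum $\Sigma_{ws}$ has independent terms in $[0,B]$, and its law does not depend on $v_{ws}$. Since $\exp(y)\le1+2y$ on $[0,1]$, we get $\E\exp(\Sigma_{ws}/B)\le\exp(2\E\Sigma_{ws}/B)$. Hence
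\[
\PP\big(\Sigma_{ws}>2\E\Sigma_{ws}+1/n\big)\le\exp\big(-1/(nB)\big).
\]
This is doubly exponentially small in $\sqrt n$. A union bound over the $MK$ codewords proves~\eqref{eq:rel}.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:cov}}\label{app:cov}
We begin with the truncation argument of channel resolvability~\cite{Hayashi}. Let $L(x,z)=\exp(\ip xz-E_w/2)$ be the likelihood ratio of a codeword against silence. Let $L'=L$ where $L\le MK/n$, and $L'=0$ elsewhere. Write $\widehat L,\widehat L'$ for their averages over the codebook, and $\bar L,\bar L'$ for their expectations over one random codeword $X$. Then
\[
1-\V_n=\E_0\min(1,\widehat L)\ge\E_0\min(1,\bar L')-\E_0|\widehat L'-\bar L'| .
\]
By Cauchy--Schwarz, the last term has mean at most $\big(\E\,\E_0[L'^2]/(MK)\big)^{1/2}\le n^{-1/2}$ over the codebook. It is therefore at most $2n^{-1/2}$ with probability at least $1/2$.

It remains to bound $\E_0\min(1,\bar L')$ from below. Both $\bar L$ and $\bar L'$ are invariant under rotations of each row of $z$, so they are functions of $T$. Let $Z$ be the output for the random input $X$. Its density with respect to $Q_0^{\otimes n}$ is $\bar L$, and the law of $(\xi,T)$ is the same as for any fixed input with profile $e$. Since $\log L(X,Z)=E_w/2+\sqrt{E_w}\,\xi$,
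\[
\pi:=\bar L'/\bar L=\PP\big(\xi\le Q^{-1}(p)\mid T\big),\qquad\E\pi=1-p .
\]
As $\pi\le1$, we have $\E|\pi-(1-p)|\le2p$. By~\eqref{eq:indep}, we also have $\E|\pi-(1-p)|\le cn^{-1/4}$. Consequently,
\[
\E_0\min(1,\bar L')\ge\E_0\min\big(1,(1-p)\bar L\big)-c\min(p,n^{-1/4}).
\]
The first term on the right equals $\inf_{\mathcal A}\big[\PP_0(T\in\mathcal A)+(1-p)\PP(T\notin\mathcal A)\big]$. By~\eqref{eq:clt}, replacing the two laws of $T$ by $\mathcal N(0,\mathbf I_m)$ and $\mathcal N(e/\sqrt{2n},\mathbf I_m)$ changes this infimum by $O(n^{-1/2})$. For the Gaussian laws it equals $1-\Psi(p,\|e\|/\sqrt{2n})$, which proves~\eqref{eq:cov}.\hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{Bash} B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, 2013.
\bibitem{WWZ} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
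\bibitem{Bloch} M.~R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{TB} M.~Tahmasbi and M.~R. Bloch, ``First- and second-order asymptotics in covert communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{ZBBJ} Q.~Zhang, M.~R. Bloch, M.~Bakshi, and S.~Jaggi, ``Undetectable radios: Covert communication under spectral mask constraints,'' in \emph{Proc. IEEE ISIT}, 2019.
\bibitem{TanLee} V.~Y.~F. Tan and S.-H. Lee, ``Time-division is optimal for covert communication over some broadcast channels,'' arXiv:1710.09754.
\bibitem{BSW1} A.~Bounhar, M.~Sarkiss, and M.~Wigger, ``Whispering secrets in a crowd: Leveraging non-covert users for covert communications,'' arXiv:2408.12962.
\bibitem{BSW2} A.~Bounhar, M.~Sarkiss, and M.~Wigger, ``Capacity-key tradeoff in covert communication,'' 2025.
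\bibitem{BLB} C.~Bouette, L.~Luzzi, and M.~Bloch, ``Covert capacity of AWGN channels under average error probability,'' arXiv:2506.14483.
\bibitem{ZZL} Q.~Zhang, L.~Zhou, and X.~Li, ``Exact second-order asymptotics for covert communication over DMCs with variational distance constraints,'' arXiv:2609.24675.
\bibitem{Yu} X.~Yu, C.~Ying, S.~Wei, and X.-P. Zhang, ``First- and second-order bounds for covert communication over AWGN channels,'' arXiv:2305.17924.
\bibitem{LWZ} C.~Liu, J.~Wang, and L.~Zhou, ``Second-order asymptotics for covert communication over MIMO AWGN channels,'' TechRxiv, 2026, as described in~\cite{LWZXZ}.
\bibitem{LWZXZ} C.~Liu, J.~Wang, Q.~Zhang, J.~Xu, and L.~Zhou, ``Second-order asymptotics for covert communication over quasi-static multiple-antenna fading channels,'' arXiv:2603.29645.
\bibitem{WB} S.-Y. Wang and M.~R. Bloch, ``Covert MIMO communications under variational distance constraint,'' arXiv:2102.11336.
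\bibitem{WAB} S.-Y. Wang, K.~S.~K. Arumugam, and M.~R. Bloch, ``Bounds on covert capacity with sub-exponential random slot selection,'' arXiv:2409.07777.
\bibitem{KM} J.~K\"orner and K.~Marton, ``Images of a set via two channels and their role in multi-user communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, 1977.
\bibitem{WSS} H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{AG} R.~Ahlswede and P.~G\'acs, ``Spreading of sets in product spaces and hypercontraction of the Markov operator,'' \emph{Ann. Probab.}, vol.~4, 1976.
\bibitem{LHV} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse hypercontractivity,'' \emph{Math. Stat. Learn.}, vol.~2, 2019.
\bibitem{Nelson} E.~Nelson, ``The free Markoff field,'' \emph{J. Funct. Anal.}, vol.~12, 1973.
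\bibitem{Borell} C.~Borell, ``Positivity improving operators and hypercontractivity,'' \emph{Math. Z.}, vol.~180, 1982.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Minimum energy to send $k$ bits through the Gaussian channel with and without feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{WH} S.~Watanabe and M.~Hayashi, ``Strong converse and second-order asymptotics of channel resolvability,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{YCDP} W.~Yang, G.~Caire, G.~Durisi, and Y.~Polyanskiy, ``Optimum power control at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{SL} R.~F. Schaefer and S.~Loyka, ``The secrecy capacity of compound Gaussian MIMO wiretap channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{NP} I.~Nourdin and G.~Peccati, \emph{Normal Approximations with Malliavin Calculus}. Cambridge Univ. Press, 2012.
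\bibitem{Hayashi} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\end{thebibliography}
\end{document}
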